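\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Student's $t$-Test When the Level of Clustering Is Wrong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A researcher clusters by county, but counties in the same state may be correlated. A test for the level of clustering may detect this, but it does not deliver valid inference on the coefficient of interest. With few heterogeneous clusters, the $t$-test is justified by the Bakirov--Sz\'ekely inequality, which requires independence. This paper extends that inequality to correlated Gaussian vectors with arbitrary unknown variances, at all levels up to $0.083$. First, every nonsingular correlation matrix with nonnegative entries admits a Student test with $q-1$ degrees of freedom, where $q$ is the number of sub-clusters. The test has exact size under arbitrary heteroskedasticity and arbitrary attenuation of the correlations. Second, given bounds on the eigenvalues of the correlation matrix, the homoskedastic random effects model is least favorable for the ordinary $t$-test. In particular, $q$ observations with design effect at most $\Gamma$ can be treated as $q/\Gamma$ independent ones. Third, negative correlation never invalidates the $t$-test, although it can invalidate the sign-change randomization test. The results give a sharp, closed-form sensitivity analysis for the level of clustering.
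\end{abstract}

\section{Introduction}

A researcher wishes to learn about the scalar $\beta$ in the regression
\begin{equation}\label{eq:model}
Y_i = X_i\beta + W_i'\delta + U_i
\end{equation}
and has divided the sample into $q$ large sub-clusters, such as counties. Each sub-cluster supplies an approximately normal estimate of $\beta$. The variances of these estimates are unknown and may be very different. \citet{bs2006} proved that, if the estimates are independent, the ordinary $t$-test with $q-1$ degrees of freedom controls size for every configuration of the variances, at all two-sided levels up to
\[
\alpha_0 := \Pr(\chi^2_1>3) = 0.08326\ldots
\]
\citet{im2010} built a general method of inference on this fact.

Independence is often the doubtful assumption. Counties lie in states, and ignoring correlation within states can cause severe over-rejection \citep{bdm2004}. Clustering by state may leave too few clusters for informative inference. \citet{im2016}, \citet{mnw2023} and \citet{cai2021} therefore propose tests of the hypothesis that the sub-clusters are uncorrelated. As \citet{cai2021} stresses, such a test is a diagnostic, and using it to select the level of clustering distorts subsequent inference. A failure to reject leaves open whether undetected correlation accounts for the finding about $\beta$. A rejection leaves open whether the correlation is large enough to matter.

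We address the underlying question: \emph{how should one test a hypothesis about $\beta$ when the sub-clusters are correlated, up to a stated degree, and their variances are arbitrary?} We obtain three answers. Each is exact in the Gaussian model, holds for every $q\ge2$, and covers the full range $\alpha\le\alpha_0$.

The first applies when the researcher can state the strongest correlation pattern that they wish to allow. We construct a generalized least squares (GLS) $t$-statistic for which the usual $t_{q-1}$ critical value is valid under this pattern and all its attenuations, whatever the variances (Theorem \ref{thm:envelope}). To allow an intraclass correlation of up to $\varrho$, for example, one adds
\[
\frac{\varrho}{1-\varrho}\sum_{\text{pairs in the same state}}(\hat\beta_j-\hat\beta_l)^2
\]
to the sum of squares in the ordinary $t$-statistic. At the benchmark covariance matrix, the resulting interval is the shortest valid equivariant confidence set.

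The second applies when it is not known which sub-clusters are correlated. Given only upper and lower bounds on the eigenvalues of the correlation matrix, the ordinary $t$-test is dominated by its behavior in the homoskedastic random effects model (Theorem \ref{thm:spectral}). With an upper bound $\Gamma$ alone, the rule is to reject when
\begin{equation}\label{eq:kish}
|T| > t_{N-1,\alpha}\sqrt{\frac{q-1}{N-1}}\,,\qquad N=\frac q\Gamma .
\end{equation}
Thus the effective sample size of \citet{kish1965} gives valid degrees of freedom as well as a valid variance correction.

The third allows an unknown dependency graph with unequal degrees, as well as negative correlation (Theorem \ref{thm:graph}). The tests of \citet{im2016} and \citet{cai2021} have no power against negative correlation, and the usual defense is that such correlation biases variance estimators upward. With few clusters, this does not by itself imply size control. We prove that it does for the $t$-test, and show by example that it does not for the randomization test of \citet{crs2017}.

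To our knowledge, these are the first sharp extensions of the Bakirov--Sz\'ekely inequality to correlated observations with unrestricted variances. Earlier corrections for dependence assume equal variances, calibrate critical values numerically, or rely on many observations; Section \ref{sec:comparison} gives details. All three theorems follow from one comparison inequality for Gaussian quadratic forms (Proposition \ref{prop:master}), which reduces size control to a bound on a determinant. We do not use the Bakirov--Sz\'ekely theorem, so its size guarantee is recovered as a special case.

Section \ref{sec:tests} presents the tests. Section \ref{sec:efficiency} studies their efficiency, and Section \ref{sec:conclusion} concludes. The comparison inequality is proved in Appendix \ref{app:master} and the remaining results in Appendix \ref{app:proofs}.

\section{The Proposed Tests}\label{sec:tests}

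\subsection{Model and Assumptions}

We use the framework of \citet{cai2021}. Sub-cluster $j\in\{1,\dots,q\}$ contains the $n_j$ individuals in $\mathcal I_j$. Let $\hat\varepsilon_i$ be the residual from regressing $X$ on $W$ within the sub-cluster of $i$. For a hypothesized value $b$, define the scores
\[
S_{n,j}(b) = c_j\sum_{i\in\mathcal I_j}\hat\varepsilon_i\,(Y_i-X_ib),
\]
where the weights $c_j>0$ depend only on the regressors. Since $\hat\varepsilon$ is orthogonal to $W$ in every sub-cluster, $S_{n,j}(\beta)=c_j\sum_{i\in\mathcal I_j}\hat\varepsilon_iU_i$. The choice $c_j=1/\sum_{i\in\mathcal I_j}\hat\varepsilon_i^2$ gives $S_{n,j}(b)=\hat\beta_j-b$, where $\hat\beta_j$ is the sub-cluster OLS estimator. The choice $c_j=n_j^{-1/2}$ gives the normalization in \citet{cai2021}.

\begin{assumption}\label{as:clt}
The number $q$ is fixed and, for some scalars $a_n>0$, we have $a_nS_n(\beta)\overset{d}{\to}S\sim N(0,\Omega)$ with $\Omega\neq0$.
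\end{assumption}

Our statistics are scale invariant, so $a_n$ need not be known. We state the theorems for the Gaussian vector $S$, allowing $\Omega$ to be singular. They apply in finite samples if the errors are centered and jointly normal given the regressors.

Write $A\preceq B$ if $B-A$ is positive semidefinite, $A\circ B$ for the entrywise product, and $\one$ for the vector of ones. Let $t_{\nu,\alpha}$ be the two-sided level-$\alpha$ critical value of Student's distribution with $\nu>0$ degrees of freedom. Degrees of freedom need not be integers, and $\chi^2_0=0$. The variable $Z$ is standard normal. Normal and chi-squared variables that appear in the same expression are independent. The ordinary $t$-statistic is
\[
T=\frac{\sqrt q\,\bar S}{s},\qquad \bar S=\frac1q\sum_{j}S_j,\qquad s^2=\frac1{q-1}\sum_j(S_j-\bar S)^2,
\]
with $0/0=0$.

\subsection{Test Statistics and Critical Values}

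\subsubsection{A Bound on the Correlation Pattern}

Let $C$ be a positive definite correlation matrix with nonnegative entries, chosen by the researcher. We call it an \emph{envelope} and consider the covariance matrices
\[
\mathcal S(C)=\{C\circ B:\ B\text{ positive semidefinite}\}.
\]
The diagonal of $B$ sets the variances, which are unrestricted. The correlations of $B$ attenuate those of $C$ and may change their signs. When $C=I$, the class consists of all diagonal covariance matrices.

There is a unique vector $v$ with positive entries for which
\[
P=\diag(v)\,C\,\diag(v)\quad\text{satisfies}\quad P\one=\one
\]
\citep{mo1968}. Indeed, these are the first order conditions for minimizing the strictly convex, coercive function $v'Cv/2-\sum_j\log v_j$. Note that $\mathcal S(C)=\{P\circ B: B\text{ positive semidefinite}\}$. Define
\[
T_P=\frac{\sqrt q\,\bar S}{s_P},\qquad s_P^2=\frac{(S-\bar S\one)'P^{-1}(S-\bar S\one)}{q-1}.
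\]
This is the GLS $t$-statistic for a covariance matrix proportional to $P$.

\begin{theorem}\label{thm:envelope}
For every $q\ge2$, every envelope $C$ and every $0<\alpha\le\alpha_0$,
\[
\max_{\Omega\in\mathcal S(C)}\ \Pr\nolimits_\Omega\left(|T_P|>t_{q-1,\alpha}\right)=\alpha .
\]
The maximum is attained at $\Omega=P$.
\end{theorem}

Robustness to heteroskedasticity and to weaker correlation therefore costs nothing in the critical value. This cannot be deduced from the independent case by whitening: the coordinates of $P^{-1/2}S$ are in general correlated once the variances depart from those of $P$.

\begin{remark}\label{rem:cluster}
Suppose that the sub-clusters are nested in $r$ independent clusters $\mathcal J_1,\dots,\mathcal J_r$ of sizes $q_1,\dots,q_r$. Let $C_\varrho$ have off-diagonal entries $\varrho\in[0,1)$ within clusters and $0$ between them. Then $\mathcal S(C_\varrho)$ consists exactly of the block diagonal matrices with
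\begin{equation}\label{eq:idio}
\Omega\succeq(1-\varrho)\diag(\Omega).
\end{equation}
In words, at least a fraction $1-\varrho$ of the variance of each score is idiosyncratic, and the rest may be arbitrarily dependent within clusters. This covers all random effects models with intraclass correlations in $[0,\varrho]$ and arbitrary scales. The value $\varrho=0$ is fine clustering, and every nonsingular covariance matrix permitted by coarse clustering is covered for some $\varrho<1$.
\end{remark}

\begin{remark}
Envelopes need not come from a partition. If $d_{jl}$ are Euclidean distances between distinct locations and $C_{jl}=e^{-c_0d_{jl}}$ with $c_0>0$, then $\mathcal S(C)$ contains all covariances $\sigma_j\sigma_le^{-cd_{jl}}$ with $c\ge c_0$.
\end{remark}

\subsubsection{A Bound on the Design Effect}

We now keep the ordinary statistic $T$ and drop all knowledge of which sub-clusters are correlated. Suppose only that the eigenvalues of the correlation matrix lie in $[\gamma,\Gamma]$, that is,
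\begin{equation}\label{eq:spectral}
\gamma\diag(\Omega)\preceq\Omega\preceq\Gamma\diag(\Omega).
\end{equation}
The upper bound says that dependence inflates the variance of any weighted average by a factor of at most $\Gamma$. Let $0\le\gamma<1<\Gamma<q$ and
\[
r^*=\frac{q(1-\gamma)}{\Gamma-\gamma}.
\]
We take $r^*\ge1$. This loses nothing, since the eigenvalues sum to $q$ and so cannot exceed $q-(q-1)\gamma$. Let $z_\alpha$ be the $1-\alpha$ quantile of $|T_*|$, where
\begin{equation}\label{eq:Tstar}
T_*=\frac{\sqrt{q-1}\;Z}{\sqrt{\chi^2_{r^*-1}+(\gamma/\Gamma)\chi^2_{q-r^*}}}.
\end{equation}

\begin{theorem}\label{thm:spectral}
Let $0<\alpha\le\alpha_0$. If $\Omega$ satisfies \eqref{eq:spectral}, then $\Pr_\Omega(|T|>z_\alpha)\le\alpha$. Equality holds when the scores have equal positive variances and form $r$ independent clusters of size $m$ with intraclass correlation $\varrho$, where $\gamma=1-\varrho$ and $\Gamma=1+(m-1)\varrho$.
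\end{theorem}

In the case of equality, $r^*=r$ and $\Gamma$ is the variance inflation factor of \citet{moulton1986}. The critical value of this textbook model thus remains valid under arbitrary variances, unknown cluster membership, unequal cluster sizes of at most $m$, and any within-cluster dependence obeying \eqref{eq:idio}.

\begin{remark}
When $\gamma=0$, the test is \eqref{eq:kish}. It is valid for any unknown partition into independent clusters of at most $\Gamma$ sub-clusters, with unrestricted dependence inside them. Neither $\Gamma$ nor $N$ has to be an integer for validity. The bound is attained when $\Gamma$ is an integer dividing $q$.
\end{remark}

\subsubsection{Unknown Links and Negative Correlation}

Some sub-clusters may be more exposed to dependence than others. Given numbers $\Gamma_1,\dots,\Gamma_q\ge1$, consider
\begin{equation}\label{eq:exposure}
\Omega\preceq\diag(\Gamma_1\Omega_{11},\dots,\Gamma_q\Omega_{qq}).
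\end{equation}
By diagonal dominance, \eqref{eq:exposure} holds if the absolute correlations in row $j$ sum to at most $\Gamma_j$. In particular, it holds if $S_j$ is correlated with at most $\Gamma_j-1$ other scores. Define
\begin{equation}\label{eq:wN}
N=\sum_{j=1}^q\frac1{\Gamma_j},\qquad w_{N,\alpha}=\frac{N\,t_{N-1,\alpha}^2}{N-1+t_{N-1,\alpha}^2}.
\end{equation}

\begin{theorem}\label{thm:graph}
Let $N>1$ and $0<\alpha\le\alpha_0$. Suppose that either
\begin{enumerate}
\item[(i)] $\Omega$ satisfies \eqref{eq:exposure}; or
\item[(ii)] $\Omega=\Omega_1+\Omega_2$ is a sum of covariance matrices, where $\Omega_1$ satisfies \eqref{eq:exposure} and has nonnegative entries, and $\Omega_2$ has nonpositive off-diagonal entries.
\end{enumerate}
Then
\[
\Pr\nolimits_\Omega\bigg(\Big(\sum_jS_j\Big)^2>w_{N,\alpha}\sum_j\Gamma_jS_j^2\bigg)\le\alpha .
\]
The bound is attained if the indices can be partitioned into groups within each of which the numbers $1/\Gamma_j$ sum to one.
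\end{theorem}

Taking $\Omega_1=0$ and $\Gamma_j=1$ for all $j$ gives the following.

\begin{corollary}\label{cor:negative}
If $\Omega_{jl}\le0$ for all $j\ne l$, then $\Pr_\Omega(|T|>t_{q-1,\alpha})\le\alpha$ for all $0<\alpha\le\alpha_0$.
\end{corollary}

\begin{remark}\label{rem:art}
The corollary fails for the sign-change randomization test. Let $q=7$, let $S_1,\dots,S_5,Z$ be independent standard normal, and let $S_6=-S_7=\epsilon Z$. Suppose that $S_1,\dots,S_5$ have a common sign and exceed $\epsilon|Z|$ in absolute value. Then exactly $6$ of the $128$ sign vectors $g$ satisfy $|g'S|\ge|\one'S|$, so the $p$-value is $6/128<0.05$. This event has probability tending to $1/16=0.0625$ as $\epsilon\to0$.
\end{remark}

\begin{remark}
All three theorems contain the independent heteroskedastic model. There, the threshold $\alpha_0$ cannot be raised uniformly in $q$ \citep{bs2006}. By symmetry, the one-sided versions of the tests are valid up to level $\alpha_0/2$.
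\end{remark}

The Gaussian results carry over to the regression.

\begin{corollary}\label{cor:asymptotic}
Let Assumption \ref{as:clt} hold and let $0<\alpha<\alpha_0$. If $\Omega$ satisfies the conditions of Theorem \ref{thm:envelope}, \ref{thm:spectral} or \ref{thm:graph}, then the corresponding test applied to $S_n(\beta)$ has limiting superior rejection probability at most $\alpha$.
\end{corollary}

\subsection{Implementation}

The scores are affine in $b$, so each test is inverted by solving a quadratic inequality. When $S_{n,j}(b)=\hat\beta_j-b$, Theorem \ref{thm:envelope} gives the interval
\begin{equation}\label{eq:interval}
\frac1q\sum_j\hat\beta_j\ \pm\ t_{q-1,\alpha}\frac{s_P}{\sqrt q},
\end{equation}
and Theorem \ref{thm:spectral} gives the same interval with $z_\alpha s$ in place of $t_{q-1,\alpha}s_P$.

For the nested clusters of Remark \ref{rem:cluster}, the $k$th block of $P$ is that of $C_\varrho$ divided by $1+(q_k-1)\varrho$. Inverting each block yields
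\[
(q-1)s_P^2=(q-1)s^2+\frac{\varrho}{1-\varrho}\,H,\qquad H=\sum_{k=1}^r\ \sum_{\substack{j,l\in\mathcal J_k\\ j<l}}(S_j-S_l)^2 .
\]
The statistic $|T_P|$ is therefore nonincreasing in $\varrho$. If $H>0$ and the fine-level test rejects, the rejection survives exactly for $\varrho<\hat\varrho$, where
\[
\frac{\hat\varrho}{1-\hat\varrho}=\frac{(q-1)s^2}{H}\left(\frac{T^2}{t_{q-1,\alpha}^2}-1\right).
\]
Set $\hat\varrho=0$ if the fine-level test does not reject. The breakdown value $\hat\varrho$ can be reported without choosing $\varrho$ in advance. If the hypothesis about $\beta$ is true and $\Omega\in\mathcal S(C_{\varrho_0})$, then $\hat\varrho>\varrho_0$ implies rejection at $\varrho_0$, so $\Pr(\hat\varrho>\varrho_0)\le\alpha$.

\subsection{Comparison with Existing Methods}\label{sec:comparison}

The closest result is that of \citet{bs2006}, which is the case $C=I$ of Theorem \ref{thm:envelope}. We borrow its starting point: the rejection event is described by a quadratic form with one positive eigenvalue, so its probability is a one-dimensional integral. Their optimization is over the variances of independent coordinates. Under dependence, both the eigenvalues and the eigenvectors of the covariance matrix vary, and a different argument is needed. \citet{im2016} and \citet{ll2025} extend the independent theory to two samples and to a single treated cluster. The latter also report breakdown values, for relative variances rather than correlations.

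Corrections for a known intraclass correlation go back to \citet{walsh1947}; see also \citet{moulton1986} and \citet{hedges2007}. They assume equal variances. Theorem \ref{thm:spectral} shows that this assumption is least favorable in the balanced case.

\citet{mw2022} specify a worst-case spatial correlation matrix and calibrate critical values to it, and our envelope is in the same spirit. They give verifiable sufficient conditions for size control under mixtures of given covariance models. \citet{pp2018} compute worst-case critical values by numerical optimization. Our critical values are explicit and cover all variance configurations. \citet{acz2016} bound the variance of a mean using the degrees of an unknown dependency graph and then use a large-sample normal approximation. Theorem \ref{thm:graph} uses the same information with $q$ fixed.

Our tests have limitations. They concern a scalar coefficient, and only sub-clusters in which $X$ varies given $W$ contribute to them. They also pay for the dependence they allow. In particular, when $\varrho$ is close to one and the scores are in fact independent, $T_P$ has less power than the $t$-test at the coarse level, which is then preferable if it is available.

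\section{Efficiency}\label{sec:efficiency}

The theorems show when the critical values cannot be lowered. Could a different procedure do much better, perhaps by first testing the level of clustering? Let $\hat{\boldsymbol\beta}=(\hat\beta_1,\dots,\hat\beta_q)'\sim N(\beta\one,\Omega)$. Call a measurable confidence set $K$ \emph{equivariant} if $K(y+c\one)=K(y)+c$ for all $y$ and $c$, and write $|K|$ for its Lebesgue measure. The set may use the true scale and any test based on the differences $\hat\beta_j-\hat\beta_l$.

\begin{proposition}\label{prop:length}
Let $P$ be as in Theorem \ref{thm:envelope} and let $\xi\ge1$. Suppose that an equivariant $K$ has coverage at least $1-\alpha$ under $\Omega=\sigma^2\{P+(\xi-1)\one\one'/q\}$ for every $\sigma>0$. Then, under $\Omega=\sigma_0^2P$ with any $\sigma_0>0$,
\[
E|K|\ \ge\ 2\sqrt{\xi}\;t_{q-1,\alpha}\,\frac{E[s_P]}{\sqrt q}.
\]
\end{proposition}

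The proof uses the link between expected length and testing due to \citet{pratt1961}. \citet{kgl2010} and \citet{mw2022} give related results.

With $\xi=1$, the proposition shows that \eqref{eq:interval} has the smallest expected length at $\Omega\propto P$ among all equivariant sets valid over $\mathcal S(C)$.

Next take $P=I$ and $\xi=(q-1)/(N-1)$ with $N=q/\Gamma$. The matrices in the proposition are then equicorrelated with design effect $\Gamma$, so they satisfy \eqref{eq:spectral} with $\gamma=0$. Hence, when the scores are in fact i.i.d., the interval from \eqref{eq:kish} is within a factor $t_{N-1,\alpha}/t_{q-1,\alpha}$ of the shortest equivariant set valid over this class. At the $5\%$ level, the factor is below $1.07$ whenever $N\ge20$. Table \ref{tab:cv} gives an example.

\begin{table}[htbp]
\centering
\begin{tabular}{lccccc}
\toprule
Design effect bound $\Gamma$ & 1 & 1.25 & 2 & 4 & 10\\
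\midrule
Effective number of clusters $N$ & 40 & 32 & 20 & 10 & 4\\
Critical value for $|T|$ & 2.02 & 2.29 & 3.00 & 4.71 & 11.47\\
Length relative to lower bound & 1.00 & 1.01 & 1.03 & 1.12 & 1.57\\
\bottomrule
\end{tabular}
\caption{The test \eqref{eq:kish} with $q=40$ and $\alpha=0.05$. The last row is $t_{N-1,\alpha}/t_{q-1,\alpha}$.}\label{tab:cv}
\end{table}

\section{Conclusion}\label{sec:conclusion}

Finite-sample inference with few heterogeneous clusters does not require the clusters to be independent. A bound on the correlation pattern, on the design effect or on the number of links is enough, and each leads to an explicit critical value. A researcher who is unsure about the level of clustering can therefore report how much dependence the finding withstands. Joint hypotheses and regressors that are constant within sub-clusters are not treated here.

\appendix

\section{A Comparison Inequality}\label{app:master}

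For a covariance matrix $\Sigma$, a vector $a$ and $t>0$, define
\begin{equation}\label{eq:m}
M(t)=t\,a'\Sigma(I+t\Sigma)^{-1}a=\min_{v}\left\{t(a-v)'\Sigma(a-v)+\|v\|^2\right\},\qquad L(t)=\int_0^t\frac{M(s)}{s}\,ds .
\end{equation}
The second expression for $M$ shows that it is nondecreasing in $\Sigma$ in the order $\preceq$.

\begin{proposition}\label{prop:master}
Let $X\sim N(0,\Sigma)$ and $N=\|a\|^2>1$. Suppose that, for some $\lambda\in[1/N,1]$ and $\rho\in(0,1]$,
\begin{equation}\label{eq:det}
\log\det(I+t\Sigma)\ \ge\ \lambda L(t)+\frac{1-\lambda}{\rho}L(\rho t)\qquad\text{for all }t>0 .
\end{equation}
For $0<w<N$, let
\[
\Psi_N=\Pr\left(Z^2>\frac{w}{N-w}\left(\chi^2_{\lambda N-1}+\rho\,\chi^2_{(1-\lambda)N/\rho}\right)\right).
\]
If $\Psi_N\le\alpha_0$, then $\Pr\left((a'X)^2>w\|X\|^2\right)\le\Psi_N$.
\end{proposition}

When $\lambda=1$, condition \eqref{eq:det} reads $\log\det(I+t\Sigma)\ge L(t)$, and $\Psi_N=\alpha$ at the value $w=w_{N,\alpha}$ given by \eqref{eq:wN}.

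Let $G(v)=\Pr(Z^2>v)$, and let $\eta(dt)=dt/(\pi t\sqrt{t-1})$, a probability measure on $(1,\infty)$. The formula of \citet{craig1991} states that $G(v)=\int e^{-tv/2}\,\eta(dt)$ for $v\ge0$. In particular, $G$ is log-convex. Taking expectations, for $d_i,\nu_i\ge0$,
\begin{equation}\label{eq:craig}
\Pr\Big(Z^2>\sum_i\nu_i\chi^2_{d_i}\Big)=\int e^{-\Lambda(t)/2}\,\eta(dt),\qquad\Lambda(t)=\sum_id_i\log(1+t\nu_i).
\end{equation}
The restriction on the level enters through the following lemma.

\begin{lemma}\label{lem:scalar}
Let $\Lambda$ be a finite sum as in \eqref{eq:craig}, with $d_i>0$ and $0<\nu_i\le x$. Suppose that $\mu:=\Lambda'(0)$ equals $w+(w-1)x$ for some $w>1$, and that $\Psi:=\int e^{-\Lambda/2}d\eta\le\alpha_0$. Then
\[
\tau:=\mu\,\frac{\int t\Lambda'(t)e^{-\Lambda(t)/2}\,\eta(dt)}{\int\Lambda(t)e^{-\Lambda(t)/2}\,\eta(dt)}\ >\ w .
\]
\end{lemma}

\begin{proof}
Put $y=x/(1+x)$, $p=\Lambda(1)$ and $u=\Lambda'(1)$. Then
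\begin{equation}\label{eq:basic}
\mu=\frac{w-y}{1-y},\qquad p\ge u\ge\frac{\mu}{1+x}=w-y .
\end{equation}
The inequality $\log(1+s)\le s/\sqrt{1+s}$ and Cauchy--Schwarz give
\begin{equation}\label{eq:cs}
\Lambda(t)^2\le t^2\mu\Lambda'(t),\qquad\text{and in particular}\qquad \mu u\ge p^2 .
\end{equation}
We establish three bounds and then combine them.

\medskip\noindent\emph{(a) $\tau^2\ge\mu(u-y)$.} We may assume that $u>y$. Since $u\le y\sum_id_i$, we then have $\sum_id_i>1$. So $e^{-\Lambda(t)/2}(t-1)^{-1/2}$ is integrable on $(1,\infty)$. Let $\tilde E$ denote expectation under the probability density proportional to it. By \eqref{eq:cs} and Jensen's inequality,
\[
\tau=\mu\,\frac{\tilde E[\Lambda']}{\tilde E[\Lambda/t]}\ge\frac{\sqrt\mu\,\tilde E[\Lambda']}{\tilde E[\sqrt{\Lambda'}]}\ge\sqrt{\mu\tilde E[\Lambda']}.
\]
The function $\sqrt{t-1}\,e^{-\Lambda/2}$ vanishes at both ends of $(1,\infty)$. Integrating its derivative gives $\tilde E[(t-1)\Lambda']=1$. With $y_i=\nu_i/(1+\nu_i)\le y$,
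\[
\Lambda'(t)=\sum_i\frac{d_iy_i}{1+(t-1)y_i}\ge\frac{u}{1+(t-1)y}.
\]
Multiplying by $1+(t-1)y$ and taking expectations gives $\tilde E[\Lambda']+y\ge u$, which proves (a).

\medskip\noindent\emph{(b) $\tau\ge p^2/(p+1)$.} The function $t\Lambda'(t)$ is increasing. Hence $t\Lambda'(t)\ge u$ and $\Lambda(t)\le p+t\Lambda'(t)\log t$ for $t\ge1$. Integration by parts and $\log t\ge(t-1)/t$ give
\[
\int t\Lambda'(t)\log t\;e^{-\Lambda/2}\,d\eta=\frac2\pi\int_1^\infty e^{-\Lambda/2}\left(\frac1{t\sqrt{t-1}}-\frac{\log t}{2(t-1)^{3/2}}\right)dt\le\Psi .
\]
The denominator of $\tau$ is thus at most $(p+1)\Psi$, while the integral in the numerator is at least $u\Psi$. Now use $\mu u\ge p^2$.

\medskip\noindent\emph{(c) If $u\le3$, then $p\ge3+0.23(3-u)$.} Concavity gives $\Lambda(t)\le p+u(t-1)$. By log-convexity of $G$,
\[
\alpha_0\ge\Psi\ge e^{-(p-u)/2}G(u)\ge\alpha_0\,e^{-(p-u)/2-\kappa(u-3)/2},
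\]
where
\[
\kappa=-\frac{2G'(3)}{G(3)}=\sqrt{\frac2{3\pi}}\;\frac{e^{-3/2}}{\alpha_0}=1.234\ldots
\]
Hence $p\ge3+(\kappa-1)(3-u)$, which proves (c).

\medskip
Now suppose that $\tau\le w$. By (a) and \eqref{eq:basic}, $w^2(1-y)\ge(w-y)(w-2y)$. This simplifies to
\begin{equation}\label{eq:ybound}
0<y\le\tfrac12w(3-w),\qquad\text{so that}\qquad w<3 .
\end{equation}
By (a) and \eqref{eq:cs}, we also have
\begin{equation}\label{eq:wbound}
w^2\ge p^2(1-y/u),
\end{equation}
which is trivial if $u\le y$. We contradict \eqref{eq:wbound} in each of three cases. We use the following consequences of \eqref{eq:ybound}:
\begin{align}
9(1-y/3)-w^2&\ge(3-w)(3-w/2)>0,\label{eq:end3}\\
10.4\,(1-y/2)-w^2&\ge1.6w^2-7.8w+10.4>0 .\label{eq:end2}
\end{align}
The last quadratic is positive because its discriminant is $60.84-66.56<0$.

\emph{Case $u\ge3$.} Here $p\ge u\ge3$, so $p^2(1-y/u)\ge9(1-y/3)>w^2$ by \eqref{eq:end3}.

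\emph{Case $2\le u<3$.} By (c), $p^2(1-y/u)\ge(3.69-0.23u)^2(1-y/u)$. The right side is log-concave in $u\in[2,3]$, so its minimum is at an endpoint. Since $3.23^2>10.4$, both endpoint values exceed $w^2$ by \eqref{eq:end3} and \eqref{eq:end2}.

\emph{Case $u<2$.} By (c), $p\ge3.23$. By (b), $w\ge3.23^2/4.23>2.46$. Using $u\ge w-y$ and then \eqref{eq:ybound},
\[
1-\frac yu\ge\frac{w-2y}{w-y}\ge\frac{2(w-2)}{w-1}.
\]
So $p^2(1-y/u)-w^2\ge20.8(w-2)/(w-1)-w^2$. This function of $w$ is concave. It exceeds $0.5$ at $w=2.46$ and equals $1.4$ at $w=3$, so it is positive on $[2.46,3]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:master}]
Let $x_N=w/(N-w)$. The chi-squared combination in $\Psi_N$, including the factor $x_N$, has mean $x_N(N-1)=w+(w-1)x_N$. Since $G$ is convex and decreasing, $\Psi_N\le G(3)$ forces this mean to be at least $3$. Hence $w>1$.

\medskip\noindent\emph{Step 1: an integral formula.} The variable $(a'X)^2/w-\|X\|^2$ is distributed as a quadratic form in standard normals with matrix $A=\Sigma^{1/2}(aa'/w-I)\Sigma^{1/2}$. This matrix has at most one positive eigenvalue. If it has none, the probability is zero. Otherwise, rescale $\Sigma$ so that the positive eigenvalue is $1$. This changes neither the probability nor the validity of \eqref{eq:det}. Write the other eigenvalues as $-\nu_i\le0$ and put $F(t)=\prod_i(1+t\nu_i)$. The matrix determinant lemma gives
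\[
(1-t)F(t)=\det(I-tA)=\det(I+t\Sigma)\left(1-\frac{M(t)}{w}\right).
\]
Thus $M(1)=w$ and, by \eqref{eq:craig},
\begin{equation}\label{eq:F}
\Pr\left((a'X)^2>w\|X\|^2\right)=\int F^{-1/2}d\eta,\qquad F(t)=\det(I+t\Sigma)\,\frac{M(t)-w}{w(t-1)} .
\end{equation}

\medskip\noindent\emph{Step 2: reduction to one parameter.} Let $\sigma_i$ be the positive eigenvalues of $\Sigma$, with orthonormal eigenvectors $e_i$. Put
\[
y_i=\frac{\sigma_i}{1+\sigma_i},\qquad\pi_i=\frac{(a'e_i)^2y_i}{w}.
\]
The $\pi_i$ sum to $M(1)/w=1$. Direct substitution gives
\[
\frac{M(t)-w}{w(t-1)}=\sum_i\pi_i\frac{1-y_i}{1+(t-1)y_i},\qquad L(t)=w\sum_i\pi_i\int_0^t\frac{ds}{1-y_i+sy_i}.
\]
The terms averaged in the first sum are convex in $y_i\in(0,1)$ when $t>1$. Those in the second are convex for every $t>0$. Define $y=\sum_i\pi_iy_i$, $k=w/y$ and $x=y/(1-y)=w/(k-w)$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
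\frac{M(t)-w}{w(t-1)}\ge\frac1{1+tx},\qquad L(t)\ge k\log(1+tx),\qquad w<k\le w\sum_i\frac{\pi_i}{y_i}\le N .
\end{equation}
Let $\ell_1=\log(1+tx)$ and $\ell_\rho=\rho^{-1}\log(1+\rho tx)$, and note that $\ell_\rho\ge\ell_1$. Combining \eqref{eq:det}, \eqref{eq:F} and \eqref{eq:jensen}, for $t>1$,
\[
\log F(t)\ge(\lambda k-1)\ell_1+(1-\lambda)k\,\ell_\rho\ \ge\ d_k\ell_1+(k-1-d_k)\ell_\rho=:\Lambda_k(t),
\]
where $d_k=\max(\lambda k-1,0)$. The second inequality is an equality if $\lambda k\ge1$ and follows from $\ell_\rho\ge\ell_1$ otherwise. The probability in \eqref{eq:F} is therefore at most
\[
\Psi_k:=\int e^{-\Lambda_k/2}d\eta\qquad\text{for some }k\in(w,N].
\]
By \eqref{eq:craig}, this notation agrees with the earlier one at $k=N$.

\medskip\noindent\emph{Step 3: the largest $k$ is least favorable.} Now let $k$ vary in $(w,N]$, with $x=w/(k-w)$. Since $k>1$, the function $\Lambda_k$ has the form in Lemma \ref{lem:scalar} once zero terms are dropped, and
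\[
\mu=\Lambda_k'(0)=(k-1)x=w+(w-1)x .
\]
We compute left derivatives in $k$. With $x$ held fixed, the derivative of $\Lambda_k$ is $\lambda\ell_1+(1-\lambda)\ell_\rho$ if $\lambda k>1$, and $\ell_\rho$ otherwise. In both cases it is at most $\Lambda_k/(k-1)$, because $d_k/(k-1)\le\lambda$ and $\ell_1\le\ell_\rho$. Also, $\partial\Lambda_k/\partial x=t\Lambda_k'(t)/x$ and $dx/dk=-x^2/w$. Hence
\[
\frac{d\Lambda_k(t)}{dk}\le\frac{\Lambda_k(t)}{k-1}-\frac xw\,t\Lambda_k'(t)=\frac{x}{w\mu}\left(w\Lambda_k(t)-\mu\,t\Lambda_k'(t)\right).
\]
Locally in $k$, the derivative is bounded in absolute value by a multiple of $1+\log t$, which is $\eta$-integrable. We may thus differentiate under the integral. By Lemma \ref{lem:scalar}, the left derivative of $\Psi_k$ is strictly positive wherever $\Psi_k\le\alpha_0$.

Suppose that $\Psi_k>\Psi_N$ for some $k<N$. By continuity, there is a smallest $k_1\in(k,N]$ with $\Psi_{k_1}=\Psi_N\le\alpha_0$. The left derivative at $k_1$ is nonpositive, a contradiction. Hence $\Psi_k\le\Psi_N$ for all $k\in(w,N]$.
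\end{proof}

\section{Proofs of the Main Results}\label{app:proofs}

We use three standard facts about matrices \citep[see][]{hj2013}. If $A$ and $B$ are positive semidefinite, then so is $A\circ B$. For such matrices, $\det(A\circ B)\ge\det(A)\prod_jB_{jj}$ \citep{oppenheim1930}. Finally, a positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse.

\subsection*{Proof of Theorem \ref{thm:envelope}}

Write $\Omega=P\circ B$. Let $X=P^{-1/2}S$, with covariance matrix $\Sigma=P^{-1/2}\Omega P^{-1/2}$, and let $a=P^{1/2}\one=\one$. Then $N=q$, $a'X=\one'S$ and $\|X\|^2=q\bar S^2+(q-1)s_P^2$. So $|T_P|>t_{q-1,\alpha}$ if and only if $(a'X)^2>w_{q,\alpha}\|X\|^2$.

The matrix $P$ is symmetric and stochastic, so $P\preceq I$. It follows that $\Omega\preceq I\circ B=\diag(B)$. Substituting $v=P^{1/2}z$ in \eqref{eq:m},
\begin{align*}
M(t)&=\min_z\left\{t(\one-z)'\Omega(\one-z)+z'Pz\right\}\\
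&\le\min_z\sum_j\left\{tB_{jj}(1-z_j)^2+z_j^2\right\}=\sum_j\frac{tB_{jj}}{1+tB_{jj}}.
\end{align*}
Hence $L(t)\le\sum_j\log(1+tB_{jj})$. On the other hand, Oppenheim's inequality gives
\[
\det(I+t\Sigma)=\frac{\det(P+t\Omega)}{\det P}=\frac{\det\left(P\circ(\one\one'+tB)\right)}{\det P}\ge\prod_j(1+tB_{jj}).
\]
Thus \eqref{eq:det} holds with $\lambda=1$, and Proposition \ref{prop:master} gives the bound. When $\Omega=P$, the vector $X$ is standard normal and $T_P$ has Student's distribution with $q-1$ degrees of freedom. \qed

\subsection*{Proof of Theorem \ref{thm:spectral}}

Take $X=S$ and $a=\Gamma^{-1/2}\one$, so that $N=q/\Gamma$. The test rejects if and only if $(a'S)^2>w\|S\|^2$, where $w/(N-w)=z_\alpha^2/(q-1)$. Let $D=\diag(\Omega)$. Since $\Omega\preceq\Gamma D$, monotonicity of $M$ gives
\begin{equation}\label{eq:Lbound}
M(t)\le\frac1\Gamma\sum_j\frac{t\Gamma D_{jj}}{1+t\Gamma D_{jj}},\qquad\text{so}\qquad\Gamma L(t)\le\log\det(I+t\Gamma D).
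\end{equation}
Let $\theta=(1-\gamma)/(\Gamma-\gamma)$ and $R=\Omega-\gamma D$. Then $0\preceq R\preceq(\Gamma-\gamma)D$ and $\diag(R)=\theta(\Gamma-\gamma)D$. For $s\in[0,1]$,
\begin{align*}
\frac{d}{ds}\log\det(I+t\gamma D+stR)&=t\tr\left[R\,(I+t\gamma D+stR)^{-1}\right]\\
&\ge t\tr\left[R\,(I+t\gamma D+st(\Gamma-\gamma)D)^{-1}\right]\\
&=\theta\,\frac d{ds}\log\det\left(I+t\gamma D+st(\Gamma-\gamma)D\right),
\end{align*}
where the last step holds because the inverse is diagonal. Integrating over $s$ and using \eqref{eq:Lbound},
\begin{align*}
\log\det(I+t\Omega)&\ge\theta\log\det(I+t\Gamma D)+(1-\theta)\log\det(I+t\gamma D)\\
&\ge\theta\Gamma L(t)+(1-\theta)\Gamma L(t\gamma/\Gamma).
\end{align*}
Note that $\theta\Gamma+(1-\theta)\gamma=1$. If $\gamma>0$, the last display is therefore \eqref{eq:det} with $\lambda=\theta\Gamma$ and $\rho=\gamma/\Gamma$. Moreover, $\lambda N=r^*\ge1$ and $(1-\lambda)N/\rho=q-r^*$. If $\gamma=0$, it is \eqref{eq:det} with $\lambda=1$, and $N=r^*$. In both cases $\Psi_N=\Pr(|T_*|>z_\alpha)=\alpha$, and Proposition \ref{prop:master} applies.

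In the random effects model, the correlation matrix has eigenvalue $\Gamma$ with multiplicity $r=r^*$ and eigenvalue $\gamma$ with multiplicity $q-r$. The vector $\one$ lies in the first eigenspace. So $T$ is distributed as $T_*$. \qed

\subsection*{Proof of Theorem \ref{thm:graph}}

In case (i), set $\Omega_1=\Omega$ and $\Omega_2=0$. Let $X_j=\Gamma_j^{1/2}S_j$ and $a_j=\Gamma_j^{-1/2}$. Then $\|a\|^2=N$, and the rejection event is $(a'X)^2>w_{N,\alpha}\|X\|^2$. Write the covariance matrix of $X$ as $\Sigma=\Sigma_1+\Sigma_2$, corresponding to $\Omega_1+\Omega_2$. Let $\Delta$ be diagonal with $\Delta_{jj}=\Gamma_j\Sigma_{1,jj}$, and put
\[
V=(I+t\Delta+t\Sigma_2)^{-1}.
\]
By \eqref{eq:exposure}, $\Sigma\preceq\Delta+\Sigma_2$. Hence $M(t)\le a'(I-V)a$ and $V\preceq(I+t\Sigma)^{-1}$. The matrix $V^{-1}$ has nonpositive off-diagonal entries, so $V$ is entrywise nonnegative. As $a$ has positive entries,
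\[
M(t)\le\sum_j\frac{1-V_{jj}}{\Gamma_j}=\sum_j\left\{t\,\Sigma_{1,jj}V_{jj}+\frac{t(\Sigma_2V)_{jj}}{\Gamma_j}\right\}.
\]
Since $V\preceq(I+t\Delta)^{-1}$, we have $t(\Sigma_2V)_{jj}=1-(1+t\Delta_{jj})V_{jj}\ge0$. Dropping the divisors $\Gamma_j\ge1$ therefore increases the sum. Also, $\sum_j\Sigma_{1,jj}V_{jj}\le\tr(\Sigma_1V)$. In case (i) this holds because $V$ is diagonal, and in case (ii) because both matrices are entrywise nonnegative. We obtain
\[
M(t)\le t\tr(\Sigma V)\le t\tr\left[\Sigma(I+t\Sigma)^{-1}\right]=t\,\frac d{dt}\log\det(I+t\Sigma).
\]
Dividing by $t$ and integrating gives \eqref{eq:det} with $\lambda=1$. Proposition \ref{prop:master} yields the bound.

For equality, note that the stated partition has $N$ groups. Let $S_j=Z_k/\Gamma_j$ for $j$ in group $k$, where $Z_1,\dots,Z_N$ are independent standard normal. Condition \eqref{eq:exposure} holds by Cauchy--Schwarz. Since $\sum_jS_j=\sum_kZ_k$ and $\sum_j\Gamma_jS_j^2=\sum_kZ_k^2$, the test is Student's test on $Z_1,\dots,Z_N$. \qed

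\subsection*{Proof of Corollary \ref{cor:asymptotic}}

Each test rejects when $(\one'S)^2>w\,Q(S)$, for a positive definite quadratic form $Q$. By the portmanteau theorem and scale invariance, the limiting superior rejection probability is at most $\Pr((\one'S)^2\ge wQ(S))$. Since $S\ne0$ almost surely, this is at most $\Pr((\one'S)^2>w'Q(S))$ for every $w'<w$. For $w'$ close to $w$, the corresponding nominal level $\alpha'$ is below $\alpha_0$, so the relevant theorem bounds the last probability by $\alpha'$. Finally, $\alpha'\to\alpha$ as $w'\uparrow w$. \qed

\subsection*{Proof of Proposition \ref{prop:length}}

By rescaling, take $\sigma_0=1$. Give $y\in\mathbb R^q$ the coordinates $u=\sqrt q\,\bar y$ and $e=y-\bar y\one$, and let $Q=e'P^{-1}e$. Under $\Omega=P$, the vector $e$ has density $g(e)\propto e^{-Q/2}$ on $\one^\perp$. Let $\mathcal A=\{y:0\in K(y)\}$. By equivariance, $b\in K(e)$ if and only if $e-b\one\in\mathcal A$. Therefore
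\[
E|K|=q^{-1/2}\int_{\mathcal A}g(e)\,du\,de .
\]
Now take $\beta=0$ and $\Omega=\sigma^2\{P+(\xi-1)\one\one'/q\}$, with $\sigma^2=1+t_{q-1,\alpha}^2/(q-1)$. The data have density
\[
f(u,e)\propto\exp\left\{-\frac{u^2}{2\sigma^2\xi}-\frac{Q}{2\sigma^2}\right\}.
\]
With $c=f(0,0)/g(0)$, the set $\mathcal A^*=\{f\ge cg\}$ equals $\{u^2\le\xi\,t_{q-1,\alpha}^2\,Q/(q-1)\}$. Its probability under $f$ is $1-\alpha$, which is at most that of $\mathcal A$. Since $(1_{\mathcal A}-1_{\mathcal A^*})(cg-f)\ge0$ everywhere, it follows that $\int_{\mathcal A}g\ge\int_{\mathcal A^*}g$. The last integral equals $2\sqrt\xi\,t_{q-1,\alpha}E[s_P]$. \qed

\end{document}
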